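\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\ev{\mathrm{ev}}
\def\span{\mathrm{span}}
\def\cone{\mathrm{cone}}

\title{Signs of Affine Stresses on Simplicial Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove, for every $k\ge 3$, the conjecture of Novik and Zheng on the
signs of an affine $k$-stress around a missing face of a simplicial polytope.
The counterexamples have dimension $2k-1$ and as few as $2k+3$ vertices.
Every simplicial $(2k-1)$-polytope with a missing $(k-1)$-face is a limit of
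counterexamples. The proof is a rule for the signs created by a stellar
subdivision. We also show that the conjecture holds for the polytopes with
$g_k=0$ in all dimensions $d\ge 2k$.
\end{abstract}

\maketitle

\section{Stresses from Missing Faces}
\label{sec:stress}

How much of a simplicial polytope can be recovered from its stresses?
Kalai~\cite{Ka} conjectured that, for $2\le k\le d/2$, the $(k-1)$-skeleton
and the affine $k$-stresses of a simplicial $d$-polytope determine its
combinatorial type. Novik and Zheng~\cite{NZ} proved this for $k=2$ by
showing that missing faces can be read off from the \emph{signs} of stresses,
and they conjectured the sign property needed for larger~$k$. We first recall
the definitions, following Lee~\cite{Lee}, and then state their conjecture
and our results.

Let $P$ be a simplicial $d$-polytope with vertex set $V$ and boundary complex
$\Delta$. Faces are regarded as subsets of $V$. A \emph{missing face} is a
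minimal non-face of $\Delta$. Let $C\subset\R^{d+1}$ be the cone over $P$,
and let $u_v$ generate the ray through the vertex $v$. Each linear form
$\phi$ on $\R^{d+1}$ gives an element
$$
\theta_\phi \quad=\quad \sum_{v\in V}\phi(u_v)\,x_v
$$
of the polynomial ring $S=\R[x_v: v\in V]$. We write
$x^\sigma=\prod_{v\in\sigma}x_v$.

\begin{definition}
An \emph{affine $k$-stress} on a simplicial complex $\Gamma$ with vertex set
$V$ is a linear functional $\lambda:S_k\to\R$ that vanishes on
$\theta_\phi S_{k-1}$ for all $\phi$, and on every monomial whose support is
not in $\Gamma$. The \emph{weight} of a $k$-set $\sigma$ is
$\lambda_\sigma=\lambda(x^\sigma)$.
\end{definition}

In \cite{Lee,NZ} the same object is written as the polynomial
$\sum_a\lambda(x^a)\,x^a/a!$, and the $u_v$ have last coordinate $1$.
Multiplying $u_v$ by $s_v>0$ divides $\lambda_\sigma$ by
$\prod_{v\in\sigma}s_v$. Hence the signs of the weights do not depend on the
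choice of the $u_v$. Applying $\lambda$ to $\theta_\phi x^F$ gives the
\emph{balancing condition}
\begin{equation}
\label{eq:balance}
\sum_{v\notin F}\lambda_{F\cup v}\,u_v \ \in\ \span\{u_f: f\in F\}
\qquad\text{for every $(k-1)$-set $F$.}
\end{equation}

\begin{conjecture}[Novik and Zheng {\cite[\S 3]{NZ}}]
\label{conj}
Let $k\ge2$ and $d\ge 2k-1$. Let $G$ be a missing face of $P$ with $k$
vertices, and let $F\subset G$ have $k-1$ vertices. Then there is an affine
$k$-stress $\lambda$ on $\Delta\cup\{G\}$ such that $\lambda_G>0$ and
$\lambda_\sigma\le0$ for every $k$-set $\sigma\in\Delta$ containing $F$.
\end{conjecture}

For $k=2$ this says that a diagonal of $P$ can be stressed so that all
stressed edges at one of its ends have the sign opposite to it. This case,
which descends from Cauchy's rigidity theorem, is proved in \cite{NZ}. Larger
missing faces are handled by applying the conjecture to a link. For a missing
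face with $k+1$ vertices in a $2k$-polytope, that link has dimension $2k-1$.
In this dimension there is only one candidate for $\lambda$.

\begin{proposition}
\label{prop:unique}
Let $d=2k-1$, and let $G$ be a missing face with $k$ vertices. The affine
$k$-stresses on $\Delta\cup\{G\}$ form a line, spanned by a stress with
$\lambda_G=1$.
\end{proposition}

\begin{proof}
Place the origin in the interior of $P$. Let $\Theta$ be the sequence of the
$d$ forms $\theta_\phi$ given by the coordinates of $\R^d$, and let
$\ell=\sum_v x_v$. Put $A=\R[\Delta]/\langle\Theta\rangle$ and
$A'=\R[\Delta\cup\{G\}]/\langle\Theta\rangle$, where $\R[\,\cdot\,]$ denotes
the Stanley--Reisner ring. The kernel $J$ of
$\R[\Delta\cup\{G\}]\to\R[\Delta]$ is generated by $x^G$. Since $\Theta$ is a
regular sequence on $\R[\Delta]$, the sequence
$0\to J/\Theta J\to A'\to A\to0$ is exact. The Hard Lefschetz Theorem for
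simplicial polytopes \cite{St,McM} states that $\ell:A_{k-1}\to A_k$ is
bijective. Therefore $A'_k=\R x^G\oplus\ell A'_{k-1}$. The stresses are the
functionals on $A'_k/\ell A'_{k-1}$.
\end{proof}

We call the stress with $\lambda_G=1$ \emph{the stress of the pair} $(P,G)$.
For $d=2k-1$, Conjecture~\ref{conj} asserts that it has no positive weight on
a face of $P$ containing $F$.

\begin{example}
\label{ex}
Let $k=3$ and $d=5$. Take vectors $u_1,\dots,u_7$ that span $\R^6$ and satisfy
$u_1+u_2+u_3=u_4+u_5+u_6+u_7$. Denote this common sum by $o$, and set
$$
u_8=u_2+u_4+u_5-\tfrac12\,o,\qquad u_9=u_1+u_4+u_8-\tfrac14\,o .
$$
Scale all facet inequalities to take the value $1$ at $o$. Those of
$\cone(u_1,\dots,u_7)$ take integer values on the generators, and those of
$\cone(u_1,\dots,u_8)$ take values in $\frac12\mathbb Z$. So $u_8$ lies
beyond exactly the facets containing $245$, and then $u_9$ lies beyond
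exactly the facets containing $148$. We obtain the cone over a simplicial
$5$-polytope whose missing faces are
$$
123,\quad 39,\quad 138,\quad 148,\quad 245,\quad 259,\quad 678,\quad 679,
\quad 4567 .
$$
The quotient of $S$ by all the $\theta_\phi$ is $\R[X,Y,Z]$, where
$$
(x_1,\dots,x_9)=(X-Z,\ X-Y,\ X,\ W-Y-Z,\ W-Y,\ W,\ W,\ Y-Z,\ Z)
$$
and $W=\frac12Y+\frac14Z-X$. Consider the functional on cubics with the values
$$
\begin{array}{cccccc}
X^3&XY^2&Y^3&Y^2Z&YZ^2&Z^3\\[.03in]
69&40&157&2&4&-24
\end{array}
$$
and the value $0$ on the other four monomials. It vanishes on all cubic
multiples of $x^\sigma$ for each missing face $\sigma\ne123$. Thus it is $69$
times the stress of $(P,123)$. Its weights on the triangles containing $F=12$
are
$$
\begin{array}{ccccccc}
123&124&125&126&127&128&129\\[.03in]
69&-53&-49&-87&-87&-42&4
\end{array}
$$
The last weight is positive, so Conjecture~\ref{conj} fails.
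\end{example}

\begin{theorem}
\label{thm:main}
Let $k\ge3$ and $d=2k-1$.

\smallskip\noindent
{\rm\bf (a)} For every $m\ge1$ there are a simplicial $d$-polytope $P$ with
$2k+2+m$ vertices, a missing face $G$ with $k$ vertices, and a $(k-1)$-set
$F\subset G$ with the following property. Among the $k$-sets of $\Delta$
containing $F$, exactly $m$ have positive weight and $k+2$ have negative
weight in the stress of $(P,G)$.

\smallskip\noindent
{\rm\bf (b)} Let $P$ be any simplicial $d$-polytope, and let $G$ be a missing
face with $k$ vertices. By adding $3k$ vertices, arbitrarily close to $P$,
one obtains a simplicial polytope $P'$ in which $G$ is a missing face and
Conjecture~\ref{conj} fails for every $(k-1)$-set $F\subset G$.
\end{theorem}

The main tool is Theorem~\ref{thm:rule}, which describes the stress of
$(P,G)$ after a small stellar subdivision. In Section~\ref{sec:counter} we
deduce Theorem~\ref{thm:main} from it. In Section~\ref{sec:stacked} we prove
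Conjecture~\ref{conj} for the polytopes that can be triangulated without
interior $(k-1)$-faces. These include all polytopes of dimension $d\ge2k$
with $g_k=0$ (Corollary~\ref{cor:g}). We know of no earlier result on
Conjecture~\ref{conj} for $k\ge3$. The papers \cite{NZ2,MNZ} study
reconstruction through the linear structure of stress spaces, and
\cite[\S6]{NZ3} uses level rings to refute conjectures about stresses.
Our counterexamples do not decide Conjecture~\ref{conj} in the range
$d\ge2k$, and they do not contradict Kalai's conjecture.

\section{Stellar Subdivisions}
\label{sec:stellar}

In this section $k\ge2$ and $d=2k-1$. We fix a missing face $G$ with $k$
vertices, and $\lambda$ is the stress of $(P,G)$.

Let $\tau\in\Delta$ be a $k$-set and let $L$ be its link. Choose a vector $o$
in the interior of $C$, and introduce a new vertex $q$ with
$$
u_q\quad=\quad\sum_{t\in\tau}u_t\ -\ \e\,o .
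$$
For small $\e>0$, this vector lies beyond the facets of $C$ that contain
$\tau$ and beneath all other facets. Adding it gives the cone over a
simplicial polytope $P_\e$. The boundary complex $\Delta'$ of $P_\e$ is the
\emph{stellar subdivision} of $\Delta$ at $\tau$; see \cite{ES}. It consists
of the faces of $\Delta$ that do not contain $\tau$, together with the sets
$$
q\cup\tau'\cup\rho,\qquad\text{where } \tau'\subsetneq\tau
\text{ and }\rho\in L .
$$
The only face with at most $k$ vertices that disappears is $\tau$. Hence $G$
is a missing face of $P_\e$. We write $\lambda^\e$ for the stress of
$(P_\e,G)$.

\begin{theorem}
\label{thm:rule}
As $\e\to0$, the weights of $\lambda^\e$ behave as follows.

\smallskip\noindent
{\rm\bf (a)} If $\sigma\ne\tau$ is a $k$-set of $\Delta$, then
$\lambda^\e_\sigma\to\lambda_\sigma$.

\smallskip\noindent
{\rm\bf (b)} If $\sigma=q\cup\tau'\cup\rho$ is a $k$-set of $\Delta'$, then
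$$
\e^{-|\rho|}\,\lambda^\e_\sigma\ \longrightarrow\
(-1)^{|\rho|}\,c_\rho\,\lambda_\tau
\qquad\text{for a constant } c_\rho>0 .
$$
\end{theorem}

The proof takes place in a ring attached to $L$. Let $U$ be the span of $o$
and the vectors $u_t$ for $t\in\tau$. It has dimension $k+1$. For a linear
form $\phi$, let $\bar\theta_\phi=\sum_y\phi(u_y)x_y$, where $y$ runs over the
vertices of $L$. Define
$$
B\quad=\quad\R[L]\,/\,\langle\,\bar\theta_\phi:\ \phi|_U=0\,\rangle .
$$
The image of $C$ modulo $\span\{u_t:t\in\tau\}$ is the cone over a simplicial
$(k-1)$-polytope with boundary complex $L$, and the image of $o$ is interior
to it. So $L$ is a complete simplicial fan in $\R^{2k}/U$, and $B$ is the
quotient of $\R[L]$ by a linear system of parameters. In particular,
$B_{k-1}$ is one-dimensional, and it is spanned by the monomials of the
facets of $L$.

Choose a linear form $h$ that vanishes on $\tau$, is positive on the other
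vertices of $P$, and has $h(o)=1$. Let $\omega$ be the class of
$\bar\theta_h$ in $B_1$. The next lemma is the familiar positivity of the
volumes of the faces of a simple polytope \cite{McM}.

\begin{lemma}
\label{lem:positive}
There is an isomorphism $\deg:B_{k-1}\to\R$ with $\deg(\omega^{k-1})=1$, and
$c_\rho:=\deg(\omega^{k-1-|\rho|}x^\rho)$ is positive for every $\rho\in L$.
\end{lemma}

\begin{proof}
Let $\rho\cup y$ and $\rho\cup y'$ be adjacent facets of $L$. A nonzero form
$\phi$ vanishing on $U$ and on $\rho$ has opposite signs at $u_y$ and
$u_{y'}$. The relation $\bar\theta_\phi x^\rho=0$ shows that $x^{\rho\cup y}$
is a positive multiple of $x^{\rho\cup y'}$. Hence all facet monomials lie on
one open ray of $B_{k-1}$.

Now let $\rho\in L$ be a face that is not a facet. Choose a form $h'$ that
vanishes on $\tau\cup\rho$, is positive on the other vertices, and has
$h'(o)=1$. Then $h-h'$ vanishes on $U$. Therefore
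$\omega\,x^\rho=\bar\theta_{h'}x^\rho$ is a positive combination of the
monomials $x^{\rho\cup y}$ of the faces covering $\rho$. By downward
induction on $|\rho|$, all the elements $\omega^{k-1-|\rho|}x^\rho$ lie on
the same open ray. This includes the case $\rho=\emptyset$.
\end{proof}

For $t\in\tau$, choose a form $\phi_t$ with $\phi_t(u_t)=1$ that vanishes on
$o$ and on $\tau\setminus t$. Let $\gamma_t\in B_1$ be the class of
$\bar\theta_{\phi_t}$. Note that $B$, $\omega$ and the $\gamma_t$ do not
depend on $\e$. Define a ring homomorphism $\pi_\e:S[x_q]\to B$ by
$$
x_q\mapsto\omega,\qquad x_t\mapsto-\omega-\e\gamma_t\ \ (t\in\tau),
\qquad x_y\mapsto\e x_y\ \ (y\in L),
$$
with all other variables sent to $0$.

\begin{lemma}
\label{lem:local}
Let $\mu$ be an affine $k$-stress on $\Delta'\cup\{G\}$, for the polytope
$P_\e$. Then
\begin{equation}
\label{eq:local}
\mu(x_q\,p)\ =\ \mu(x_q^k)\cdot\deg\pi_\e(p)
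\qquad\text{for all } p\in S[x_q]_{k-1}.
\end{equation}
\end{lemma}

\begin{proof}
By the description of the faces containing $q$, the functional
$p\mapsto\mu(x_qp)$ factors through the quotient of
$\R[L]\,[x_q,\,x_t:t\in\tau]$ by all the forms $\theta_\phi$ of $P_\e$. The
dual space of $\R^{2k}$ is spanned by $h$, the $\phi_t$, and the forms
vanishing on $U$. The first two kinds give the relations
$$
-\e x_q+\bar\theta_h=0\qquad\text{and}\qquad x_t+x_q+\bar\theta_{\phi_t}=0,
$$
and the third kind gives the relations of $B$. So the quotient is $B$, with
$x_q=\omega/\e$ and $x_t=-\omega/\e-\gamma_t$. In degree $k-1$ the quotient
map is $\e^{1-k}\pi_\e$. Since $B_{k-1}$ is one-dimensional, $\mu(x_qp)$ is a
constant multiple of $\deg\pi_\e(p)$. Taking $p=x_q^{k-1}$ identifies the
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
Let $\ev$ denote evaluation of polynomials at the point with $x_q=1$, with
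$x_t=-1$ for $t\in\tau$, and with all other coordinates $0$. Extend $\lambda$
to $S[x_q]_k$ by letting it vanish on the multiples of $x_q$. We claim that
\begin{equation}
\label{eq:limit}
\lambda^\e\ \longrightarrow\ \lambda-(-1)^k\lambda_\tau\cdot\ev .
\end{equation}

Fix a norm on the dual of $S[x_q]_k$, and let $\mu$ be any limit point of
$\lambda^\e/\|\lambda^\e\|$ as $\e\to0$. Then $\mu\neq0$, and $\mu$ vanishes
on the monomials whose support is not in $\Delta'\cup\{G\}$. It also vanishes
on the multiples of the forms $\theta_\phi$ defined with
$u_q=\sum_{t\in\tau}u_t$. The same forms are annihilated by $\ev$.

We have $\deg\pi_\e(p)\to\ev(p)$ for $p$ of degree $k-1$. Put
$\kappa=\mu(x_q^k)$. By \eqref{eq:local}, the functional $\mu-\kappa\cdot\ev$
vanishes on all multiples of $x_q$. It also vanishes on the monomials of $S$
whose support is not in $\Delta\cup\{G\}$, because $\tau\in\Delta$. Hence it
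is an affine $k$-stress on $\Delta\cup\{G\}$. Proposition~\ref{prop:unique}
gives
$$
\mu-\kappa\cdot\ev\ =\ a\,\lambda\qquad\text{for some } a\in\R .
$$
Since $\tau\notin\Delta'$, evaluation on $x^\tau$ yields
$\kappa=-(-1)^ka\lambda_\tau$. Thus $\mu$ is $a$ times the right-hand side of
\eqref{eq:limit}, and $\mu(x^G)=a\ne0$. This holds for every limit point, and
$\lambda^\e(x^G)=1$. The claim follows.

Part (a) is immediate from \eqref{eq:limit}, since $\ev(x^\sigma)=0$ for the
sets $\sigma$ in question. For part (b), formula \eqref{eq:local} gives
$$
\lambda^\e_{q\cup\tau'\cup\rho}\ =\ \lambda^\e(x_q^k)\cdot
(-1)^{|\tau'|}\,\e^{|\rho|}\,
\deg\Bigl(x^\rho\prod_{t\in\tau'}(\omega+\e\gamma_t)\Bigr).
$$
Here $|\tau'|=k-1-|\rho|$, and the last factor tends to $c_\rho>0$. By
\eqref{eq:limit}, the first factor tends to $(-1)^{k-1}\lambda_\tau$.
\end{proof}

\section{Counterexamples}
\label{sec:counter}

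We keep the notation of Section~\ref{sec:stellar}. To \emph{subdivide} a
$k$-set $\tau\in\Delta$ of nonzero weight will mean to replace $P$ by $P_\e$
for a sufficiently small $\e$. By Theorem~\ref{thm:rule}, every other face of
nonzero weight keeps its sign. The sign of a new face
$q\cup\tau'\cup\rho$ is $(-1)^{|\rho|}$ times the sign of $\tau$.

Let $F\subset G$ be a $(k-1)$-set. We say that a $k$-set $\tau$ is
\emph{adjacent to} $F$ if $|\tau\cap F|=k-2$ and $\tau\cup F\in\Delta$. Since
$G\notin\Delta$, such a set has exactly $k-2$ vertices in $G$.

\begin{lemma}
\label{lem:moves}
Let $k\ge3$, and subdivide a $k$-set $\tau\in\Delta$ of nonzero weight.

\smallskip\noindent
{\rm\bf (a)} If $\tau$ contains $F$, then the new polytope has a face
adjacent to $F$ whose sign is opposite to that of $\tau$.

\smallskip\noindent
{\rm\bf (b)} If $\tau$ is adjacent to $F$, then $F\cup q$ is a face whose
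sign is opposite to that of $\tau$. Moreover, the new polytope has faces
adjacent to $F$ of both signs.
\end{lemma}

\begin{proof}
For (a), take a vertex $y$ of the link of $\tau$ and any $f\in F$. Then
$F\cup\{y,q\}$ is a face of $\Delta'$. Its subset $(F\setminus f)\cup\{y,q\}$
is adjacent to $F$ and has $\rho=\{y\}$.

For (b), write $\tau=(F\setminus f)\cup\{v,w\}$. The vertex $f$ lies in the
link of $\tau$, so
$$
F\cup\{v,q\}\ =\ q\cup(\tau\setminus w)\cup\{f\}
$$
is a face of $\Delta'$. Since $k\ge3$, there is a vertex $f'\ne f$ in $F$.
Consider the subsets
$$
F\cup q,\qquad (F\setminus f)\cup\{v,q\},\qquad (F\setminus f')\cup\{v,q\}.
$$
They have $\rho=\{f\}$, $\rho=\emptyset$ and $\rho=\{f\}$, respectively. The
last two are adjacent to~$F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $G$ and $N$ be disjoint sets with $k$ and $k+1$ elements. Take $2k+1$
vectors spanning $\R^{2k}$ with $\sum_{g\in G}u_g=\sum_{n\in N}u_n$. They
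generate the cone over the free sum of two simplices, whose missing faces are
$G$ and $N$. Its stress is evaluation at the point with coordinates $1$ on
$G$ and $-1$ on $N$. Thus
$$
\lambda_\sigma\ =\ (-1)^{|\sigma\cap N|}.
$$
Fix a $(k-1)$-set $F\subset G$. The $k+1$ faces $F\cup n$ are negative, and
the faces adjacent to $F$ are positive.

Subdivide a face adjacent to $F$. By Lemma~\ref{lem:moves}\,(b), this creates
one more negative face containing $F$, and it creates a negative face
adjacent to $F$. Now subdivide a negative adjacent face, $m$ times in
succession. Each of these steps creates exactly one $k$-set containing $F$,
which is positive, and it supplies a negative adjacent face for the next
step. No $k$-set containing $F$ is ever removed. The resulting polytope has
$2k+2+m$ vertices and the asserted signs.

(b) We treat the $k$ subsets $F$ one after another. Apply to
\eqref{eq:balance} a linear form that vanishes on $F$ and is positive on all
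other vertices. Since $\lambda_G=1$, some face $F\cup v$ is negative.
Subdivide it. By Lemma~\ref{lem:moves}\,(a), there is now a positive face
adjacent to $F$. Subdividing that face gives a negative adjacent face, and
subdividing the latter gives a positive face containing $F$.

None of these three subdivided faces contains another $(k-1)$-subset of $G$.
So the positive faces made for the earlier subsets survive, with their signs.
After $3k$ subdivisions, every $F$ lies in a positive face of the polytope.
By Proposition~\ref{prop:unique}, Conjecture~\ref{conj} fails for every $F$.
\end{proof}

\begin{remark}
The hypothesis $k\ge3$ enters only through the vertex $f'$ in
Lemma~\ref{lem:moves}. For $k=2$ there is no such vertex, in agreement with
the theorem of \cite{NZ}. Note also that the stress of $(P,G)$ depends
continuously on the vertices, because it is the unique solution of a linear
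system. Hence the counterexamples can be taken with rational coordinates, or
with generic ones.
\end{remark}

\section{Stacked Polytopes}
\label{sec:stacked}

We now allow any $d\ge2k-1$, and we construct a stress with the conjectured
signs from a triangulation of $P$. Triangulations have no new vertices.

\begin{theorem}
\label{thm:stacked}
Let $k\ge2$, and suppose that $P$ has a triangulation $T$ in which every face
with at most $k$ vertices belongs to $\Delta$. Let $G$ be a missing face with
$k$ vertices. Then a single affine $k$-stress on $\Delta\cup\{G\}$ satisfies
Conjecture~\ref{conj} for all $(k-1)$-sets $F\subset G$.
\end{theorem}

The vectors $u_g$, $g\in G$, are linearly independent, since every proper
subset of $G$ is a face. Let $K$ be the cone they generate. For $z\in K$ we
have two expansions
\begin{equation}
\label{eq:two}
z\ =\ \sum_{v\in V}y_v(z)\,u_v\ =\ \sum_{v\in V}b_v(z)\,u_v
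\end{equation}
with nonnegative coefficients. The first is supported on $G$, and the second
is supported on a face of $T$. The $y_v$ are linear, and the $b_v$ are
continuous and piecewise linear. They agree on the boundary of $K$.

Intersect $K$ with the cones of $T$, and refine the resulting fan to a
simplicial fan $\Sigma$ without new rays. For a maximal cone
$\sigma\in\Sigma$ with generators $r_1,\dots,r_k$ and dual basis
$l_1,\dots,l_k$, put
$$
e_\sigma\ =\ \frac{1}{|\det(r_1,\dots,r_k)|\ l_1\cdots l_k}\,,
$$
where the determinant is taken in the coordinates $y_g$. Let $p$ be a
continuous function on $K$ that is given on each $\sigma$ by a homogeneous
polynomial $p_\sigma$ of degree $j$. Following Brion~\cite{Br}, we set
$\int p=\sum_\sigma p_\sigma e_\sigma$.

\begin{lemma}
\label{lem:brion}
If $p$ vanishes on the boundary of $K$, then $\int p$ is a homogeneous
polynomial of degree $j-k$. In particular, it is zero for $j<k$.
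\end{lemma}

\begin{proof}
Each term has at most simple poles, along the hyperplanes spanned by the
facets of $\sigma$. A facet in the boundary of $K$ gives no pole, since
$p_\sigma$ vanishes on it. Suppose that $\sigma$ and $\sigma'$ share the
facet generated by $r_1,\dots,r_{k-1}$. The factors $|\det|\cdot l_k$ of the
two cones are negatives of each other. The forms $l_1,\dots,l_{k-1}$ of the
two cones agree on the common facet, and so do $p_\sigma$ and $p_{\sigma'}$.
Hence the two poles cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stacked}]
For $p\in S_k$, Lemma~\ref{lem:brion} allows us to define the number
$$
\lambda(p)\quad=\quad\int\bigl(p(y)-p(b)\bigr).
$$
By \eqref{eq:two} we have $\theta_\phi(y)=\theta_\phi(b)=\phi$. So
$\lambda(\theta_\phi p')=\phi\cdot\int(p'(y)-p'(b))=0$ for $p'\in S_{k-1}$.
If the support of a monomial of degree $k$ is not in $\Delta\cup\{G\}$, then
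it is neither a subset of $G$ nor a face of $T$. Such a monomial vanishes at
$y$ and at $b$. Thus $\lambda$ is an affine $k$-stress on $\Delta\cup\{G\}$.

Fix $g\in G$ and put $F=G\setminus g$. Modulo $\span\{u_f:f\in F\}$, the cones
of $T$ containing $F$ form a simplicial fan that covers the image of $C$.
Hence there is a unique expression
\begin{equation}
\label{eq:circuit}
u_g+\sum_{f\in F}c_fu_f\ =\ \sum_{v\in N}c_vu_v
\end{equation}
with $N\cap F=\emptyset$, with $F\cup N\in T$, and with $c_v>0$ for $v\in N$.
The set $N$ is nonempty, and $g\notin N$ because $G\notin T$. Applying to
\eqref{eq:circuit} a supporting form of the face $G\setminus f$ shows that
$c_f>0$. Put $c_v=0$ for $v\notin G\cup N$.

Substituting \eqref{eq:circuit} into the first expansion in \eqref{eq:two},
we get
$$
z\ =\ \sum_{f\in F}(y_f-c_fy_g)\,u_f\ +\ \sum_{v\in N}c_vy_g\,u_v .
$$
So $K$ meets the cone on $F\cup N$ in the simplicial cone
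$$
\sigma_F\ =\ \{\,y_g\ge0,\ \ y_f-c_fy_g\ge0\ \text{ for } f\in F\,\}.
$$
This is a maximal cone of $\Sigma$, and
$1/e_{\sigma_F}=y_g\prod_{f\in F}(y_f-c_fy_g)$. If $b_f(z)>0$ for all
$f\in F$, then $z$ lies in a cone of $T$ containing $F$. Its image modulo the
span of $F$ is a nonnegative multiple of the image of $u_g$, which forces
$z\in\sigma_F$. Therefore, for $v\notin G$, the function
$b_v\prod_{f\in F}b_f$ equals $c_v/e_{\sigma_F}$ on $\sigma_F$ and vanishes
elsewhere. Since $y_v=0$, we conclude that
$$
\lambda_{F\cup v}\ =\ -c_v\ \le\ 0\qquad\text{for all } v\notin G .
$$
Comparing \eqref{eq:balance} with \eqref{eq:circuit} now gives $\lambda_G=1$.
\end{proof}

Murai and Nevo \cite{MN} proved that a simplicial $d$-polytope with $g_k=0$,
where $k\le d/2$, has a triangulation with no interior faces of dimension at
most $d-k$. Such a triangulation satisfies the hypothesis of
Theorem~\ref{thm:stacked}.

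\begin{corollary}
\label{cor:g}
Conjecture~\ref{conj} holds for every simplicial polytope of dimension
$d\ge2k$ with $g_k=0$.
\end{corollary}

The polytopes in Corollary~\ref{cor:g} carry no affine $k$-stress on their
boundary, and neither do the polytopes of dimension $2k-1$. Among polytopes
with no affine $k$-stress, the conjecture is thus true for $d\ge2k$, and it
is false for $d=2k-1$ whenever $k\ge3$.

\end{document}
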